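\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\theta\vartheta
\let\epsilon\varepsilon
\let\onto\twoheadrightarrow
\let\longto\longrightarrow
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CI}{{\cal I}}
\newcommand{\CO}{{\cal O}}
\newcommand{\Fk}{{\mathfrak{k}}}
\newcommand{\Fr}{{\mathfrak{r}}}
\newcommand{\Ft}{{\mathfrak{t}}}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
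\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ass}[equation]{Assumption}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{Schur $\sigma$-groups of cohomological dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. The heuristic of Boston, Bush and Hajir models the Galois group of the $p$-class field tower of an imaginary quadratic field by a random Schur $\sigma$-group. By Koch and Venkov such a group is infinite if it needs at least three generators, or if it needs two and its Zassenhaus type is none of $(3,3)$, $(3,5)$, $(3,7)$. We prove that throughout this range it has cohomological dimension~$2$ with probability one. In particular it is almost surely torsion free. More generally, a presentation by any number of random odd relations that satisfies the Golod-Shafarevich inequality is almost surely aspherical. In contrast to the theory of mild groups, nothing is required of the initial forms of the relations.
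\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classification: 11R11 (11R32, 11R34, 20E18, 20F05, 20J06, 20P05)}}

\newpage
\tableofcontents

\section{Introduction}
\label{Intro}

Let $p$ be an odd prime and $K$ an imaginary quadratic field. The \emph{$p$-tower group} $G_K$ is the Galois group of the maximal unramified pro-$p$-extension of~$K$. Complex conjugation acts on it as an involution~$\sigma$, and $G_K$ has a presentation by $n$ generators and $n$ relations, all inverted by~$\sigma$, where $n$ is the $p$-rank of the class group. Pro-$p$-groups with such a presentation are called \emph{weak Schur $\sigma$-groups}. Boston, Bush and Hajir \cite{BBH} predict that the relations behave like random elements as $K$ varies. Pink and Rubio \cite{PR} express this by a probability measure $\mu_\infty$ on the space $\Sch$ of all weak Schur $\sigma$-groups.

Refining the inequality of Golod and Shafarevich \cite{GS}, Koch and Venkov \cite{KV} showed that a weak Schur $\sigma$-group with minimal number of generators $d_G$ is infinite whenever
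\begin{equation}\label{KVRange}
d_G\ge3,\quad\text{or $d_G=2$ and the Zassenhaus type is not $(3,3)$, $(3,5)$, $(3,7)$.}
\end{equation}
Much recent work concerns the excluded types. For $p>3$, Pink \cite{Pink} proved that almost every group of type $(3,3)$ is finite, and Luo \cite{Luo} proved that every $p$-tower group of that type is finite, as McLeman \cite{McLeman} had conjectured. For $p=3$ see Ahlqvist-Pink \cite{AP}.

\medskip
This paper is about the infinite groups. The first questions about an infinite $p$-tower group are whether it has torsion and what its cohomological dimension is. The known way to answer them is Labute's theory of \emph{mild} groups \cite{Labute}, as extended by Schmidt \cite{Schmidt} and G\"artner \cite{Gaertner}: if the initial forms of the relations are strongly free, the cohomological dimension is~$2$. Vogel \cite{Vogel} recently verified this condition for $12451$ imaginary quadratic fields with $d_{G_K}\ge3$. He also found $26$ fields for which it fails. Indeed, for every $p$ mildness with respect to the Zassenhaus filtration fails on a set of positive measure in the range \eqref{KVRange} (see Remark \ref{NotMild}), and there the initial forms do not decide the question.

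Our main result is that \emph{almost every weak Schur $\sigma$-group satisfying \eqref{KVRange} has cohomological dimension~$2$, and hence is torsion free} (see Theorem \ref{MainSchur}). This holds for all odd~$p$. It also holds within the three excluded types, for those groups in which some $\sigma$-invariant open normal subgroup satisfies the Golod-Shafarevich inequality. In fact we prove that almost every Golod-Shafarevich presentation by odd generators and odd relations is aspherical, whatever their numbers (see Theorem \ref{Main}). Together with Pink's theorem it follows that for $p>3$, outside the types $(3,5)$ and $(3,7)$, almost every weak Schur $\sigma$-group is either finite or of cohomological dimension~$2$ (see Corollary \ref{Dichotomy}).

These are unconditional theorems about the probabilistic model; they do not determine the cohomological dimension for any individual field. If the moments of $p$-tower groups are bounded as the heuristic predicts, they imply that Shafarevich's upper bound for the number of relations is attained in all layers of bounded degree, in almost all towers with $d_{G_K}\ge3$ (see Theorem \ref{Towers}).

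\medskip
The idea of the proof is as follows. A presentation with relations $r_1,\ldots,r_m$ fails to be aspherical when there is a non-trivial identity $\sum c_lr_l=0$ in the relation module. If each $r_l$ is multiplied by a deep element~$u_l$, the identity can survive only if $\sum c_lu_l$ vanishes in a deep abelian section of the group. This is improbable if the section has many free submodules over a finite quotient of the group ring in which the $c_l$ are not all zero. We construct such sections from the Golod-Shafarevich inequality. For this we use the weighted Schreier formula of Ershov and Jaikin-Zapirain \cite{EJ}, with its consequence that deep open subgroups are nearly free, and a quantitative form of the observation of Bryant and Kov\'acs \cite{BK} that Lie powers of a faithful module contain free modules.

The difficulty is that a non-trivial normal subgroup $W$ may act almost trivially on all these sections, as happens for a direct factor of order~$p$. Moreover $W$ depends on the relations in an uncontrolled way. We prove that $W$ is always small, and that it suffices to exclude identities modulo~$W$. We then show that all small normal subgroups together offer too few values for $\sum c_lu_l$.

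\medskip
Sections \ref{PPG} to \ref{SSG} collect what we need about pro-$p$-groups, $\sigma$-pro-$p$-groups and the space $\Sch$. Section \ref{GSG} sets up the Golod-Shafarevich condition. The subgroup $W$ is constructed in Section \ref{WSec} and the abelian sections in Section \ref{LAS}. The counting argument occupies Section \ref{Exc}. The main theorems follow in Section \ref{ASG}, and Section \ref{pTG} returns to number fields.

\section{Pro-$p$-groups}
\label{PPG}

Subgroups, ideals and submodules are understood to be closed, maps to be continuous, and generation to be topological. We put $[x,y]:=xyx^{-1}y^{-1}$. For a pro-$p$-group $G$ we denote the Frattini subgroup by $\Phi(G)$ and the augmentation ideal of $\BF_p[[G]]$ by~$I_G$, and we set $h^a(G):=\dim H^a(G,\BF_p)$ and $d_G:=h^1(G)$.

The Zassenhaus filtration $D_a(G):=\{g\in G\mid g-1\in I_G^a\}$ satisfies $[D_a,D_b]\subset D_{a+b}$ and $D_a^p\subset D_{pa}$. For finitely generated $G$ the sum $\gr G:=\bigoplus_{a\ge1}D_a(G)/D_{a+1}(G)$ is a restricted Lie algebra generated in degree~$1$, and its restricted enveloping algebra is $\gr\BF_p[[G]]:=\bigoplus_{a\ge0}I_G^a/I_G^{a+1}$ (see \cite[\S11--12]{DdSMS} and \cite{Quillen}). If $G$ is free of rank~$d$, the latter is the free associative algebra on $d$ generators of degree~$1$.

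\medskip
Given a real number $0<t<1$, the \emph{weight} of a graded vector space $A=\bigoplus_aA_a$ is
$$\|A\|\ :=\ \sum_a t^a\dim A_a.$$
The weight of a filtered vector space is that of its associated graded space. Let $E$ be a free pro-$p$-group of finite rank~$d$. For a graded restricted subalgebra $\Fk\subset\gr E$ of finite codimension put
$$[\gr E:\Fk]_t\ :=\ \prod_{a\ge1}\bigl(1+t^a+\ldots+t^{(p-1)a}\bigr)^{\dim(\gr_aE/\Fk_a)}.$$
The next two propositions are versions of the weighted Schreier formula \cite[Thm.\,3.12]{EJ}.

\begin{Prop}\label{SchreierLie}
The restricted Lie algebra $\Fk$ is free on finitely many homogeneous elements, whose degrees $d_\alpha$ satisfy
$$\sum_\alpha t^{d_\alpha}\ =\ 1+(dt-1)\cdot[\gr E:\Fk]_t.$$
\end{Prop}

\begin{Proof}
Let $B\subset A$ be the restricted enveloping algebras of $\Fk\subset\gr E$. By the Poincar\'e-Birkhoff-Witt theorem $A$ is a free graded $B$-module with a basis of weight $[\gr E:\Fk]_t$. The augmentation ideal of $A$ is free over $A$ and hence over~$B$, so that $\Tor_2^B(\BF_p,\BF_p)=0$. Thus $B$ is the free associative algebra on any minimal homogeneous set of generators. We can choose this set inside~$\Fk$, and then it generates $\Fk$ freely. Comparing Hilbert series gives $(1-dt)^{-1}=[\gr E:\Fk]_t\cdot(1-\sum_\alpha t^{d_\alpha})^{-1}$ as formal power series in~$t$. This is the stated formula, and it shows that the set is finite.
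\end{Proof}

\begin{Prop}\label{SchreierGroup}
Let $T<E$ be open, and let $\Ft\subset\gr E$ be the subalgebra spanned by the initial forms of elements of~$T$. Then $T$ has a basis of elements $y_\alpha\in D_{d_\alpha}(E)$, with the $d_\alpha$ as in Proposition \ref{SchreierLie} for~$\Ft$. If $\BF_p[[T]]$ is viewed as the ring of non-commutative power series in the variables $Y_\alpha:=y_\alpha-1$ of degree~$d_\alpha$, then $\BF_p[[T]]\cap I_E^a$ consists of the series whose monomials all have degree $\ge a$.
\end{Prop}

\begin{Proof}
Lift free homogeneous generators of $\Ft$ to elements $y_\alpha\in T$. These generate $T$ by successive approximation. The initial forms of the $Y_\alpha$ freely generate a free subalgebra of $\gr\BF_p[[E]]$, so the initial forms of all monomials in the $Y_\alpha$ are linearly independent. Both assertions follow from this.
\end{Proof}

Now let $F$ be a free pro-$p$-group of finite rank~$n$. For $r=(r_1,\ldots,r_m)\in F^m$ let $N_r$ be the normal subgroup generated by the~$r_l$, and put $G:=F/N_r$. For any normal subgroup $W\triangleleft G$ let $\tilde W$ denote its inverse image in~$F$. Conjugation makes $\tilde W/\Phi(\tilde W)$ a module over $\BF_p[[G/W]]$, and the Fox derivatives give an exact sequence
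\begin{equation}\label{Fox}
0\longto\tilde W/\Phi(\tilde W)\longto\BF_p[[G/W]]^n\longto\BF_p[[G/W]]\longto\BF_p\longto0
\end{equation}
that is functorial in $W$ (see \cite[Ch.\,V \S6]{NSW}). Consider the homomorphism
$$\partial_W\colon\ \BF_p[[G/W]]^m\longto\tilde W/\Phi(\tilde W),\quad (c_l)_l\mapsto\sum_lc_lr_l.$$
For $W=1$ it is surjective. We call $r$ \emph{aspherical} if $\partial_1$ is an isomorphism.

\begin{Prop}\label{AsphCons}
If $r$ is aspherical, then $G$ has cohomological dimension $\le2$ and is torsion free, and every open subgroup $H<G$ satisfies
$$1-h^1(H)+h^2(H)\ =\ [G:H]\cdot(1-n+m).$$
\end{Prop}

\begin{Proof}
For $W=1$ the sequence \eqref{Fox} is a free resolution of $\BF_p$ over $\BF_p[[H]]$ of length~$2$, with ranks $[G:H]$ times $1$, $n$ and~$m$. A pro-$p$-group of finite cohomological dimension has no torsion.
\end{Proof}

\begin{Prop}\label{AsphCrit}
If $\partial_W$ is injective for some $W\triangleleft G$, then $r$ is aspherical.
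\end{Prop}

\begin{Proof}
Put $\Lambda:=\BF_p[[G]]$, and let $J\colon\Lambda^m\to\Lambda^n$ be the composite of $\partial_1$ with the embedding in \eqref{Fox}. Its reduction modulo $I_W$ is the corresponding composite for~$W$, which is injective. An injective map of profinite $\BF_p$-vector spaces has a left inverse. As $\Lambda^n$ is a projective compact $\BF_p[[W]]$-module, this left inverse lifts to an $\BF_p[[W]]$-linear map $J'\colon\Lambda^n\to\Lambda^m$. Then $\mathrm{id}-J'J$ maps $I_W^a\Lambda^m$ into $I_W^{a+1}\Lambda^m$ for all $a\ge0$ and is the identity on $\ker(J)$. Hence $\ker(J)\subset\bigcap_aI_W^a\Lambda^m=0$.
\end{Proof}

\section{$\sigma$-Pro-$p$-groups}
\label{SPPG}

From now on $p$ is odd, and we use the language of \cite[\S3--4]{PR}. A \emph{$\sigma$-pro-$p$-group} is a pro-$p$-group $G$ on which a group $\{1,\sigma\}$ of order $2$ acts. An element is \emph{odd} if $\sigma$ inverts it, and $G^-$ is the set of odd elements. For a surjective $\sigma$-homomorphism $G\onto H$ of finite groups, the map $G^-\to H^-$ is surjective with fibers of equal size. The uniform distributions on these finite sets therefore define a probability measure on $G^-$ for every $\sigma$-pro-$p$-group~$G$, called the \emph{Haar measure}. An $\BF_p$-vector space $V$ with an action of $\sigma$ is the direct sum of its eigenspaces $V^+$ and~$V^-$.

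We write $F_n$ for the free pro-$p$-group on odd generators $x_1,\ldots,x_n$. For $r\in(F_n^-)^m$ the subgroup $N_r$ is $\sigma$-invariant. We endow $(F_n^-)^m$ with the product measure.

\begin{Prop}\label{Uniform}
Let $\pi\colon F_n\onto H$ be a surjective $\sigma$-homomorphism to a finite group, let $D\triangleleft F_n$ be open and $\sigma$-invariant, and let $r\in(F_n^-)^m$ satisfy $N_r\subset\ker(\pi)$. If $r'\in(F_n^-)^m$ is chosen at random subject to $r'\equiv r\bmod D$, then $(\pi(r'_l))_l$ is uniformly distributed in $(\pi(D)^-)^m$.
\end{Prop}

\begin{Proof}
The group $F_n/(\ker(\pi)\cap D)$ is the fiber product of $H$ and $F_n/D$ over $H/\pi(D)$, and an element of it is odd if and only if both components are. Since $\pi(r_l)=1$, its odd elements with second component $r_lD$ correspond bijectively to the elements of $\pi(D)^-$.
\end{Proof}

\section{Schur $\sigma$-groups}
\label{SSG}

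A \emph{weak Schur $\sigma$-group} is a $\sigma$-pro-$p$-group $G$ that is $\sigma$-isomorphic to $F_n/N_r$ for some $n$ and some $r\in(F_n^-)^n$. One can always take $n=d_G$. Let $\Sch$ be the set of their $\sigma$-isomorphism classes~$[G]$, and $\Sch_n$ the subset where $d_G=n$. For $i\ge2$ let $U_{i,G}$ be the set of all $[H]\in\Sch$ such that $H/D_i(H)$ is $\sigma$-isomorphic to $G/D_i(G)$. We use the following facts from \cite[\S8--9, Prop.\,10.8]{PR}.

\begin{Prop}\label{PRFacts}
The sets $U_{i,G}$ form a basis of a topology on $\Sch$, for which each $\Sch_n$ is open and closed and each map $\Theta_n\colon(F_n^-)^n\to\Sch$, $r\mapsto[F_n/N_r]$ is continuous. There is a Borel probability measure $\mu_\infty$ on $\Sch$ such that:
\begin{enumerate}
\item[(a)] On each $\Sch_n$ it is a constant multiple of the image of the Haar measure under~$\Theta_n$.
\item[(b)] With $C_\infty:=\prod_{a\ge1}(1-p^{-a})$ we have $\mu_\infty(U_{i,G})\ge C_\infty/|\Aut_\sigma(G/D_i(G))|$.
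\end{enumerate}
\end{Prop}

Suppose that $n=d_G$. Then the relations lie in $D_2(F_n)$, and hence in $D_3(F_n)$, because $\sigma$ acts on $\gr_aF_n$ by $(-1)^a$. For $n=2$ the \emph{Zassenhaus type} of $G$ is the lexicographically largest pair $(a,b)$ with $a\le b\le\infty$ such that $N_r$ is normally generated by one element of $D_a(F_2)$ and one of $D_b(F_2)$. Its finite entries are odd and at least~$3$ (see \cite[\S2]{McLeman}).

\section{Golod-Shafarevich groups}
\label{GSG}

Fix integers $n,m\ge0$ and abbreviate $F:=F_n$.

\begin{Def}\label{GSDef}
We call $r\in(F^-)^m$ a \emph{Golod-Shafarevich tuple} if there exist a $\sigma$-invariant open normal subgroup $E\triangleleft F$ containing~$N_r$, finitely many elements $\rho_\beta\in D_{e_\beta}(E)$ that generate $N_r$ as a normal subgroup of~$E$, and a number $0<t<1$, such that with $d:=d_E$ we have
$$\delta\ :=\ dt-1-\sum_\beta t^{e_\beta}\ >\ 0.$$
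A weak Schur $\sigma$-group $G\cong F_n/N_r$ with $n=d_G$ is \emph{of Golod-Shafarevich type} if $r$ is a Golod-Shafarevich tuple.
\end{Def}

For $E=F$ this is the usual Golod-Shafarevich condition. The last notion is independent of~$r$. Indeed, odd elements lift to odd elements, so a $\sigma$-isomorphism between two such quotients of $F_n$ lifts to a $\sigma$-automorphism of~$F_n$. The argument of Koch and Venkov \cite{KV} shows:

\begin{Prop}\label{KVGS}
Every weak Schur $\sigma$-group satisfying \eqref{KVRange} is of Golod-Shafarevich type.
\end{Prop}

\begin{Proof}
Take $E=F$. For $n\ge3$ we have $nt-1-nt^3>0$ at $t=\frac12$. For $n=2$ both $2t-1-t^3-t^9$ and $2t-1-2t^5$ are positive at $t=\frac23$.
\end{Proof}

Until the end of Section \ref{LAS} we make the following assumption:

\begin{Ass}\label{GSAss}
We are given a Golod-Shafarevich tuple $r$ with data as in Definition \ref{GSDef}, and $G:=F/N_r$. All weights refer to the given number~$t$.
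\end{Ass}

Put $P_a(F):=D_a(E)$ for $a\ge1$ and $P_a(F):=F$ for $a\le0$. For any factor group $H$ of $F$ let $P_a(H)$ be the image of $P_a(F)$. The \emph{depth sequence} of a subgroup $W<G$ is the non-decreasing sequence $h_1,h_2,\ldots$ in which each integer $a\ge0$ occurs $\log_p[W\cap P_a(G):W\cap P_{a+1}(G)]$ times. The \emph{weight} of $W$ is
$$\|W\|\ :=\ \sum_\alpha t^{h_\alpha}\ \in\ [0,\infty].$$

For $i\ge1$ consider the open normal subgroup $T_i:=N_rP_i(F)$, with its ideal of initial forms $\Ft_i\subset\gr E$, and put $q_i:=[\gr E:\Ft_i]_t$. Since $\gr E/\Ft_i=\gr(E/T_i)$, and since $1+x\ge2^x$ for $0\le x\le1$, we have
\begin{equation}\label{qFacts}
q_i\ =\ \|\gr\BF_p[E/T_i]\|\qquad\text{and}\qquad\|\gr(E/T_i)\|\ \le\ \log_2q_i.
\end{equation}
We also consider the finite $\BF_p$-vector spaces
$$M_i\ :=\ T_i/\Phi(T_i)\qquad\text{and}\qquad V_i\ :=\ T_i/N_r\Phi(T_i)\ =\ P_i(G)/\Phi(P_i(G)).$$
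They are filtered by the images $M_i^{\ge a}$ and $V_i^{\ge a}$ of $T_i\cap P_a(F)$ for $a\in\BZ$, and $F\rtimes\{1,\sigma\}$ acts on them preserving the filtrations. Note that $V_i^{\ge i}=V_i$. By Proposition \ref{SchreierGroup} the subspace $M_i^{\ge a}$ has as a basis the $y_\alpha$ with $d_\alpha\ge a$. Thus
\begin{equation}\label{MWeight}
\|M_i\|\ =\ \sum_\alpha t^{d_\alpha}\ =\ 1+(dt-1)q_i\ \le\ dq_i.
\end{equation}

\begin{Lem}\label{RelT}
As a normal subgroup of $T_i$ the group $N_r$ is generated by finitely many elements $\rho'_\gamma\in P_{e'_\gamma}(F)$ with $\sum_\gamma t^{e'_\gamma}=q_i\sum_\beta t^{e_\beta}\le dq_i$.
\end{Lem}

\begin{Proof}
Let $z_1,\ldots,z_d$ generate~$E$. Choose monomials in the $z_\alpha-1$ whose initial forms make up a basis of $\gr\BF_p[E/T_i]$. Applied to the $\rho_\beta$ they span the $\BF_p[E/T_i]$-module $N_r/\Phi(N_r)[T_i,N_r]$. A monomial of length $a$ applied to $\rho_\beta$ is represented by a commutator $[z_{\alpha_1},[\ldots,[z_{\alpha_a},\rho_\beta]]]\in P_{a+e_\beta}(F)$. These commutators generate $N_r$ as a normal subgroup of~$T_i$, and the formula follows from \eqref{qFacts}.
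\end{Proof}

\begin{Prop}\label{VWeight}
We have $1+\delta q_i\le\|V_i\|\le dq_i$.
\end{Prop}

\begin{Proof}
The upper bound follows from \eqref{MWeight}. As $V_i$ is the quotient of $M_i$ by the span of the~$\rho'_\gamma$, we have
$$\dim(V_i/V_i^{\ge a+1})\ \ge\ \dim(M_i/M_i^{\ge a+1})-|\{\gamma\mid e'_\gamma\le a\}|.$$
Multiplying by $(1-t)t^a$ and summing over $a\ge0$ gives $\|V_i\|\ge\|M_i\|-\sum_\gamma t^{e'_\gamma}=1+\delta q_i$.
\end{Proof}

\begin{Prop}\label{qLarge}
We have $\|G\|=\infty$, and $q_i\ge i$ for all~$i$.
\end{Prop}

\begin{Proof}
The tails $\|P_i(G)\|\ge\|V_i\|\ge1$ of the series $\|G\|$ do not tend to zero, so it diverges. Let $b_a$ be the dimension of the part of degree $a$ of $\gr\BF_p[[E/N_r]]$. Since this algebra contains $\gr(E/N_r)$, the series $\sum_ab_at^a$ diverges as well. As $b_{a+a'}\le b_ab_{a'}$, this forces $b_at^a\ge1$ for every~$a$. The graded algebras of $E/N_r$ and $E/T_i$ agree in degrees $<i$, so \eqref{qFacts} yields $q_i\ge i$.
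\end{Proof}

\section{A normal subgroup of finite weight}
\label{WSec}

In this section we isolate the elements of $G$ that act almost trivially on the spaces~$V_i$. For $a\in\BZ$ and $s\ge1$ put
$$V_i[a,s]\ :=\ V_i^{\ge a}/V_i^{\ge a+s}.$$
The group $G$ acts on this through its finite quotient $G/P_s(G)$. For $g\in G$ and $b\ge1$ and $\theta\in\BZ/b\BZ$ consider the number
$$\omega_i(g;s,b,\theta)\ :=\ \frac1{q_i}\sum_{a\equiv\theta\bmod b}t^a\cdot\rank\bigl(g-1\bigm|V_i[a,s]\bigr).$$
It is at most $st^{-s}d$ by Proposition \ref{VWeight}. These are countably many bounded sequences in~$i$. We can therefore fix an infinite set $\CI$ of indices along which each of them has a limit $\omega(g;s,b,\theta)$. All asymptotic statements below refer to $i\to\infty$ within~$\CI$.

As a function of $g$ the limit $\omega$ is subadditive, invariant under conjugation and under~$\sigma$, and zero on $P_s(G)$. Its zero set is thus a $\sigma$-invariant open normal subgroup, and $\omega$ is constant on the cosets of that subgroup. In particular we obtain such subgroups
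$$W_s:=\{g\mid\omega(g;s,1,0)=0\}\qquad\text{and}\qquad W(b,\theta):=\{g\mid\omega(g;b,b,\theta)=0\}.$$
Since $V_i[a,s]$ is a quotient of $V_i[a,s+1]$, we have $W_{s+1}\subset W_s$. We set
\begin{equation}\label{WDef}
W\ :=\ \bigcap_{s\ge1}W_s.
\end{equation}

\begin{Prop}\label{Blocks}
For every $s$ there exist $b$ and $\theta$ with $W(b,\theta)\subset W_s$.
\end{Prop}

\begin{Proof}
Put $b:=s\cdot[G:W_s]$. The function $\omega(\,\cdot\,;s,1,0)$ is the sum of the functions $\omega(\,\cdot\,;s,b,\theta')$ over all $\theta'\in\BZ/b\BZ$, so each of these is constant on the cosets of~$W_s$. For every non-trivial coset $C$ choose $\theta_C$ such that $\omega(\,\cdot\,;s,b,\theta_C)$ is positive on~$C$. Fewer than $b$ residue classes have the form $\theta_C+e$ with $0<e<s$. Let $\theta$ be a class not of this form.

For every $a\equiv\theta_C$ the interval $[a,a+s)$ then lies in an interval $[a',a'+b)$ with $a'\equiv\theta$. Thus $V_i[a,s]$ is a subquotient of $V_i[a',b]$. Moreover $t^{a'}\ge t^a$, and different $a$ give different~$a'$. For all $g\in C$ it follows that $\omega(g;b,b,\theta)\ge\omega(g;s,b,\theta_C)>0$.
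\end{Proof}

\begin{Prop}\label{WSmall}
We have $\|W\|<\infty$. In particular $W\ne G$.
\end{Prop}

\begin{Proof}
Take finitely many elements of $W\cap P_1(G)$ whose initial forms in $\gr(E/N_r)$ are linearly independent. Lift these forms to homogeneous elements $\xi_1,\ldots,\xi_e\in\gr E$, and let $\Xi$ be their span. As $P_1(G)$ is open, it suffices to prove that $\|\Xi\|\le d/\delta$.

The graded space $\gr V_i$ is a quotient of $\Ft_i$ in which all brackets and $p$-th powers of elements of $\Ft_i$ vanish, and the adjoint action of $\gr E$ descends to it. If $\xi_l$ has degree $h$ and comes from $w\in W$, its rank on $\gr_aV_i$ is at most the rank of $w-1$ on $V_i[a,h+1]$. Since $w\in W_{h+1}$, we get $\|\xi_l\cdot\gr V_i\|=o(q_i)$. By Proposition \ref{VWeight} the quotient $Q_i:=\gr V_i/\sum_l\xi_l\cdot\gr V_i$ therefore satisfies
\begin{equation}\label{QLower}
\|Q_i\|\ \ge\ \delta q_i-o(q_i).
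\end{equation}

Let $\Fk_i\subset\gr E$ be the restricted subalgebra generated by $\Ft_i$ and~$\Xi$. Each element of $\Fk_i$ acts on $\gr V_i$ as a non-commutative polynomial in the $\xi_l$ without constant term. Hence $[\Fk_i,\Ft_i]$ maps to zero in~$Q_i$, and so $Q_i$ is spanned by any set of generators of $\Ft_i$ as a restricted ideal of~$\Fk_i$. To find such a set, lift a basis of $\Fk_i/\Ft_i$ to homogeneous elements~$\zeta_\beta$. Take the free generators of $\Fk_i$ from Proposition \ref{SchreierLie}, all brackets $[\zeta_\beta,\zeta_{\beta'}]$ and all $p$-th powers of the~$\zeta_\beta$, and subtract from each the linear combination of the $\zeta_\beta$ to which it is congruent modulo~$\Ft_i$. The quotient of $\Fk_i$ by the resulting homogeneous elements is spanned by the~$\zeta_\beta$, so these elements generate the ideal~$\Ft_i$. Using \eqref{qFacts} we deduce that
$$\|Q_i\|\ \le\ 1+(dt-1)\cdot[\gr E:\Fk_i]_t+(\log_2q_i)^2+\log_2q_i.$$
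For large $i$ the space $\Xi$ embeds into $\Fk_i/\Ft_i$, and then $[\gr E:\Fk_i]_t\le q_i/(1+\|\Xi\|)$. As $q_i\to\infty$, comparison with \eqref{QLower} gives $\delta\le d/(1+\|\Xi\|)$, as required. The last assertion follows from Proposition \ref{qLarge}.
\end{Proof}

\section{Large abelian sections}
\label{LAS}

Fix $b$ and $\theta$ such that the finite $\sigma$-$p$-group $\Gamma:=G/W(b,\theta)$ is non-trivial, and put $k:=|\Gamma|\ge3$. We call an element of $\BF_p[[F]]$ \emph{visible} if its image in $\BF_p[\Gamma]$ is non-zero. Our aim is to find sections of $G$ on which every visible element has large rank. Consider the graded module
$$V_i^\flat\ :=\ \bigoplus_{a\equiv\theta\bmod b}V_i[a,b],$$
with $V_i[a,b]$ in degree~$a$. It is concentrated in degrees $>i-b$. We let $F$ and $\sigma$ act diagonally on tensor powers, and we form brackets in the tensor algebra.

\begin{Prop}\label{LiePower}
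There exists $\epsilon>0$ such that for all large $i\in\CI$ there is a graded subspace $A\subset(V_i^\flat)^{\otimes k}$ with the following properties:
\begin{enumerate}
\item[(a)] It is spanned by odd elements of the form $[v_1,[\ldots,[v_{k-1},v_k]]]$ with homogeneous $v_l\in V_i^\flat$.
\item[(b)] Multiplication by any visible element is injective on~$A$.
\item[(c)] We have $\|A\|\ge(\epsilon q_i)^k$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $V'\subset V_i^\flat$ be the subspace of invariants under $W(b,\theta)$. It is a graded module over $\Gamma\rtimes\{1,\sigma\}$. For every $g\in G$ the ratio $\|(g-1)V_i^\flat\|/q_i$ tends to $\omega(g;b,b,\theta)$. As $G$ acts through the fixed finite group $G/P_b(G)$, it follows that $\|V_i^\flat/V'\|=o(q_i)$. Hence there is $\eta>0$ such that for large $i$ we have
$$\|(\gamma-1)V'\|\ \ge\ 2\eta q_i\qquad\text{for all $1\ne\gamma\in\Gamma$.}$$
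Being generated by odd elements, $\Gamma$ contains an odd $\gamma\ne1$. The operator $\gamma-\gamma^{-1}=\gamma^{-1}(\gamma^2-1)$ maps each of $(V')^+$ and $(V')^-$ into the other. Its image has weight $\ge2\eta q_i$, so both eigenspaces have weight $\ge\eta q_i$.

Put $\epsilon:=\eta/(5k^3)$ and write $\Gamma=\{\gamma_1,\ldots,\gamma_k\}$ with $\gamma_k=1$. We claim that there are disjoint finite sets $B_1,\ldots,B_k$ of non-zero homogeneous elements of $V'$ such that
\begin{enumerate}
\item[(i)] the sum of the submodules $\BF_p[\Gamma]v$ for all $v\in B_1\cup\ldots\cup B_k$ is direct;
\item[(ii)] for $l<k$ we have $\gamma_lv\ne v$ for all $v\in B_l$;
\item[(iii)] $\sigma$ acts on each $B_l$ by a sign, and the product of these $k$ signs is $-1$;
\item[(iv)] the span $A_l$ of $B_l$ has weight $\ge\epsilon q_i$.
\end{enumerate}
We fill the sets in turn with $\sigma$-eigenvectors, one at a time, and stop filling $B_l$ as soon as its span has weight $\ge2\epsilon q_i$. For $i\ge b$ each vector contributes at most~$1$. At any stage the submodule $R$ generated by the vectors chosen so far thus has weight $\le k^2(2\epsilon q_i+1)$. Intersecting the $2k$ translates of a graded linear complement of $R$ under $\Gamma\rtimes\{1,\sigma\}$, we obtain a $\sigma$-invariant graded submodule $R'\subset V'$ with $R\cap R'=0$ and
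$$\|V'/R'\|\ \le\ 2k^3(2\epsilon q_i+1)\ <\ \eta q_i$$
for large~$i$. Therefore every $\gamma\ne1$ acts non-trivially on~$R'$, and both eigenspaces of $\sigma$ on $R'$ are non-zero. So we can pick the next vector in~$R'$, subject to (ii) if $l<k$, and with a prescribed sign if $l=k$. After filling $B_l$ for $l<k$, we keep only the vectors of the sign that carries at least half of the weight. For $B_k$ we prescribe the sign required by (iii). This proves the claim.

Since $\gamma_l$ acts unipotently, (ii) implies that $v$ and $\gamma_lv$ are linearly independent. By (i) there thus exist linear maps $\pi_l\colon V'\to A_l$ that are the identity on~$A_l$, vanish on $\BF_p[\Gamma]A_{l'}$ for all $l'\ne l$, and vanish on $\gamma_lA_l$ if $l<k$. Put $\pi:=\pi_1\otimes\ldots\otimes\pi_k$, and let
$$\iota\colon\ A_1\otimes\ldots\otimes A_k\longto(V')^{\otimes k}$$
be the iterated bracket. Then $\iota(v_1\otimes\ldots\otimes v_k)$ is $v_1\otimes\ldots\otimes v_k$ plus a signed sum of non-trivial permutations of it, and $\pi$ kills all $\Gamma$-translates of the latter. Hence $\pi\circ\gamma\circ\iota$ is the identity for $\gamma=1$ and zero for all other $\gamma\in\Gamma$. For $c=\sum c_\gamma\gamma\in\BF_p[\Gamma]$ it follows that $\pi\circ\gamma^{-1}c\circ\iota=c_\gamma\cdot\mathrm{id}$. Thus $c\circ\iota$ is injective whenever $c\ne0$, and the image $A$ of $\iota$ has all the stated properties.
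\end{Proof}

We now transport this subspace into a finite quotient of~$G$. For $i\ge1$ and $a\in\BZ$ put
\begin{equation}\label{HDef}
H_{i,a}\ :=\ F\big/N_r\,D_{k+1}(T_i)\,P_{a+1}(F)\qquad\text{and}\qquad\lambda_i(a)\ :=\ \log_p|H_{i,a}|.
\end{equation}
In particular $\lambda_i(a)=0$ for $a<0$. For $j\ge1$ and $\nu\ge2j$ put
\begin{equation}\label{UDef}
U_{i,j,\nu}\ :=\ P_{\nu+1-j}(H_{i,\nu}).
\end{equation}
This is an elementary abelian subgroup of the center of $P_j(H_{i,\nu})$. It is therefore a module over $\BF_p[F/P_j(F)]$ with a compatible action of~$\sigma$.

\begin{Prop}\label{Lower}
There exists $\kappa>0$ such that for every $j\ge kb$, all sufficiently large $i\in\CI$, and every visible $c$ we have
$$\sum_{\nu\ge2j}t^\nu\cdot\dim\bigl(c\cdot U_{i,j,\nu}^-\bigr)\ \ge\ \kappa q_i^k.$$
\end{Prop}

\begin{Proof}
Assume that $i\ge j$ and that $A=\bigoplus_aA_a$ is as in Proposition \ref{LiePower}. Consider an integer $a$ with $A_a\ne0$ and put $\nu:=a+kb-1$. Then $a>k(i-b)$, so that $\nu\ge ki\ge\max\{i,2j\}$. Abbreviate $T:=T_i$ and $H:=H_{i,\nu}$ and $U:=U_{i,j,\nu}$.

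For $a'\equiv k\theta\bmod b$ let $\Fil^{a'}\subset V_i^{\otimes k}$ be the sum of the subspaces $V_i^{\ge a_1}\otimes\ldots\otimes V_i^{\ge a_k}$ with all $a_l\equiv\theta\bmod b$ and $\sum a_l=a'$. Then $\Fil^a/\Fil^{a+b}$ is the part of degree $a$ of $(V_i^\flat)^{\otimes k}$ and thus contains~$A_a$.

Choose variables $Y_\alpha$ for $T$ as in Proposition \ref{SchreierGroup}, and consider the algebra
$$\CB\ :=\ \BF_p[[T]]\big/\bigl(I_T^{k+1}+\BF_p[[T]]\cap I_E^{\nu+1}\bigr).$$
It carries an action of $F\rtimes\{1,\sigma\}$, and the monomials of length $\le k$ and degree $\le\nu$ form a basis of it. Let $\CB_k$ be the image of $I_T^k$, that is, the span of the monomials of length~$k$. If $d_{\alpha_1}+\ldots+d_{\alpha_k}>\nu$, rounding each $d_{\alpha_l}$ down to the residue class $\theta$ leaves a sum $>a$, which is then $\ge a+b$. The projection $I_T^k/I_T^{k+1}=M_i^{\otimes k}\onto V_i^{\otimes k}$ therefore induces an equivariant map
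$$\psi\colon\ \CB_k\longto V_i^{\otimes k}/\Fil^{a+b}.$$

Let $\Fr\subset\CB$ be the ideal generated by all $\rho-1$ for $\rho\in N_r$. It is spanned by the products $\mathbf{y}(\rho'_\gamma-1)\mathbf{y}'$ with monomials $\mathbf{y},\mathbf{y}'$ and with $\rho'_\gamma$ from Lemma \ref{RelT}. If $\mathbf{y}\mathbf{y}'$ has length $\ge k-1$, this product lies in $\CB_k$ and is killed by~$\psi$, because $\rho'_\gamma$ is trivial in~$V_i$. If $\deg(\mathbf{y}\mathbf{y}')+e'_\gamma>\nu$, the product is zero. Let $z(\nu)$ be the number of the remaining triples $(\mathbf{y},\gamma,\mathbf{y}')$. Then the submodule $S:=\psi(\Fr\cap\CB_k)$ has dimension $\le z(\nu)$. By \eqref{MWeight} and Lemma \ref{RelT} we have
\begin{equation}\label{zBound}
\sum_\nu t^\nu z(\nu)\ \le\ \frac{k^2(dq_i)^{k-1}}{1-t}.
\end{equation}

The homomorphism $T\to(\CB/\Fr)^\times$ is trivial on $N_r$, on $D_{k+1}(T)$, and on $P_{\nu+1}(F)\subset T$. Thus $u\mapsto\psi(u-1)$ induces an equivariant homomorphism $\phi$ from the image of $D_k(T)$ in $H$ to $(V_i^{\otimes k}/\Fil^{a+b})/S$. Let $U_0$ be the intersection of that image with~$U$.

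Take a bracket in $A_a$ of elements $v_l$ of degrees~$a_l$, and lift each $v_l$ to $u_l\in T\cap P_{a_l}(F)$. The commutator $u:=[u_1,[\ldots,[u_{k-1},u_k]]]$ lies in $D_k(T)\cap P_a(F)$ and hence maps into~$U_0$, because $a\ge\nu+1-j$. Modulo $I_T^{k+1}$ the element $u-1$ is the iterated bracket of the $u_l-1$. So $\phi(U_0)$ contains the image of~$A_a$. As $A_a$ is odd, that image already lies in $\phi(U_0^-)$. By Proposition \ref{LiePower} (b) it follows that
$$\dim(c\cdot U^-)\ \ge\ \dim(c\cdot A_a)-\dim S\ \ge\ \dim A_a-z(\nu).$$
Summing over $a$ and using \eqref{zBound}, we find that the sum in the proposition is at least $t^{kb-1}(\epsilon q_i)^k-O(q_i^{k-1})$. Thus $\kappa:=t^{kb}\epsilon^k$ has the required property.
\end{Proof}

Up to a constant factor this is as large as the whole group:

\begin{Prop}\label{Upper}
There exists $C>0$ such that $\sum_at^a\lambda_i(a)\le Cq_i^k$ for all $i\ge1$.
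\end{Prop}

\begin{Proof}
By \eqref{qFacts} the quotients of the groups $H_{i,a}$ by the images of $T_i$ contribute at most $(\log_p[F:E]+\log_2q_i)/(1-t)$ to the sum. For each $e\le k$ the space $D_e(T_i)/D_{e+1}(T_i)$ is spanned by powers of the iterated commutators $[y_{\alpha_1},[\ldots,y_{\alpha_l}]]$ with $1\le l\le k$, at most one power for each commutator. Such a commutator is trivial in $H_{i,a}$ unless $d_{\alpha_1}+\ldots+d_{\alpha_l}\le a$. By \eqref{MWeight} the images of $T_i$ thus contribute at most $k^2(dq_i)^k/(1-t)$.
\end{Proof}

It will be essential that neither $\kappa$ nor $C$ depends on~$j$.

\section{Exceptional relations}
\label{Exc}

We now drop Assumption \ref{GSAss} and let $r$ vary. Instead we fix the following data:
\begin{equation}\label{Data}
\left\{\begin{array}{l}
\text{a $\sigma$-invariant open normal subgroup $E\triangleleft F$, and integers $k,j\ge1$,}\\[3pt]
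\text{a normal subgroup $Z\triangleleft F$ that contains $P_j(F)$,}\\[3pt]
\text{a tuple $\bar c=(\bar c_l)_l\in\BF_p[F/P_j(F)]^m$.}
\end{array}\right.
\end{equation}
There are only countably many such data. The filtration~$P_a$, depth sequences, the groups $T_i$ and the objects in \eqref{HDef} and \eqref{UDef} make sense for every $r\in(F^-)^m$ with $N_r\subset E$.

\begin{Def}\label{XDef}
For $i\ge1$ and $\nu\ge2j$ let $X_{i,\nu}$ be the set of all $r\in(F^-)^m$ with $N_r\subset E$, for which there exist a normal subgroup $W\triangleleft F/N_r$ with depth sequence $(h_\alpha)_\alpha$ and a lift $c\in\BF_p[[F]]^m$ of~$\bar c$, such that:
\begin{enumerate}
\item[(a)] We have $\tilde W\cdot P_j(F)=Z$.
\item[(b)] We have $\sum_lc_lr_l=0$ in $\tilde W/\Phi(\tilde W)$.
\item[(c)] The number $f(r):=\dim\sum_l\bar c_l\cdot U_{i,j,\nu}^-$ satisfies
$$\frac{f(r)}4\ \ge\ i+\nu+|\{\alpha\mid h_\alpha\le\nu\}|+3\sum_\alpha\lambda_i\bigl(\nu-\max\{h_\alpha,j\}\bigr).$$
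\end{enumerate}
\end{Def}

We will bound the measure of this set without counting the possible subgroups~$W$. Instead we count the elements of their Frattini subgroups directly.

\begin{Lem}\label{Frattini}
Let $Y_1\supset\ldots\supset Y_{e+1}$ be normal subgroups of a finite $p$-group, such that $[Y_\alpha:Y_{\alpha+1}]\le p$ for all $\alpha$ and $Y_{e+1}$ is elementary abelian. Then every element of $\Phi(Y_1)$ has the form $\prod_{\alpha=1}^ex_\alpha^p[y_\alpha,z_\alpha]$ with $x_\alpha,y_\alpha,z_\alpha\in Y_\alpha$.
\end{Lem}

\begin{Proof}
The group $Y_1/\Phi(Y_2)$ is generated by the elementary abelian normal subgroup $A:=Y_2/\Phi(Y_2)$ and one more element~$y$. The commutators $[y,z]$ for $z\in A$ form a normal subgroup. The quotient by it is abelian, and its $p$-th powers are the powers of~$y^p$. Every element of $\Phi(Y_1)$ is thus an element $x_1^p[y_1,z_1]$ times an element of $\Phi(Y_2)$. The lemma follows by induction on~$e$.
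\end{Proof}

\begin{Prop}\label{XSmall}
The set $X_{i,\nu}$ is contained in a Borel set of measure $\le p^{-i-\nu}$.
\end{Prop}

\begin{Proof}
It suffices to prove the same bound for the conditional measure on each residue class modulo $P_{\nu+1-j}(F)$ that meets $X_{i,\nu}$. Among the elements of $X_{i,\nu}$ in this class choose $r$ such that $f:=f(r)$ is maximal. Form $H:=H_{i,\nu}$ and $U:=U_{i,j,\nu}$ for this~$r$, and let $\pi\colon F\onto H$ be the projection. For $a\le\nu-j$ the quotient $H_{i,a}=H/P_{a+1}(H)$ depends only on $N_rP_{a+1}(F)$. The corresponding numbers $\lambda_i(a)$ are therefore the same for all tuples in the class.

For any $r'$ in the class the elements $\pi(r'_l)$ lie in~$U^-$, and we put
$$u(r')\ :=\ \sum_l\bar c_l\cdot\pi(r'_l)\ \in\ U.$$
By Proposition \ref{Uniform} this is uniformly distributed in a subspace of order~$p^f$. We will show that it takes at most $p^{3f/4}$ values on $X_{i,\nu}$. This suffices, because $f/4\ge i+\nu$ by (c).

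Consider the normal subgroup $\Pi:=[\pi(Z),U]$ of~$H$, and let $W$ belong to $r$ as in Definition \ref{XDef}. Since $P_j(H)$ centralizes~$U$, condition (a) shows that $\Pi=[\pi(\tilde W),U]\subset\pi(\tilde W)$. By (c) we thus have
\begin{equation}\label{PiBound}
|\Pi|\ \le\ [W:W\cap P_{\nu+1}(F/N_r)]\ \le\ p^{f/4}.
\end{equation}

Now let $r'$ be any element of $X_{i,\nu}$ in the class, with its own $W'$ and~$c'$. Put $Y:=\pi(\tilde W')\cdot U\subset\pi(Z)$. The maps $\tilde W'/\Phi(\tilde W')\to Y/\Phi(Y)$ and $U\to Y/\Phi(Y)$ are $\BF_p[[F]]$-linear, and $c'$ acts on $U$ through~$\bar c$. Condition (b) for $r'$ therefore implies that $u(r')\in\Phi(Y)$.

Let $h_1,\ldots,h_e$ be the terms $\le\nu-j$ in the depth sequence of~$W'$. Refine the filtration of $W'$ to a chain of normal subgroups of $F/N_{r'}$ with steps of index~$p$. Take their inverse images in~$F$, apply~$\pi$, and multiply by~$U$. Since $\pi(N_{r'})\subset U$, we obtain a chain $Y=Y_1\supset\ldots\supset Y_{e+1}=U$ as in Lemma \ref{Frattini} with $Y_\alpha\subset P_{h_\alpha}(H)$. Hence
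\begin{equation}\label{Word}
u(r')\ =\ \prod_{\alpha=1}^ex_\alpha^p[y_\alpha,z_\alpha]\qquad\text{with}\qquad x_\alpha,y_\alpha,z_\alpha\in\pi(Z)\cap P_{h_\alpha}(H).
\end{equation}

We claim that for $0\le h\le\nu-j$ and $x,y,z\in\pi(Z)\cap P_h(H)$, the coset $x^p[y,z]\Pi$ depends only on the images of $x,y,z$ in $H_{i,\nu-\max\{h,j\}}$. If $h\le j$, these images determine $x,y,z$ up to elements of~$U$, which are central in $\pi(Z)/\Pi$ and have trivial $p$-th power. If $h>j$, they determine $x,y,z$ up to elements of $P_h(H)\cap P_{\nu+1-h}(H)$. These are central in $P_h(H)$, and their $p$-th powers are trivial because $p\cdot\max\{h,\nu+1-h\}\ge\nu+1$. This proves the claim.

For a given sequence $h_1,\ldots,h_e$ the products \eqref{Word} thus lie in at most $p^N$ cosets of~$\Pi$, where $N:=3\sum_{\alpha=1}^e\lambda_i(\nu-\max\{h_\alpha,j\})$. Condition (c) for $r'$ and the inequality $f(r')\le f$ show that $N\le f/4$ and $e\le e_0:=\lfloor f/4\rfloor-\nu$. The number of non-decreasing sequences of length $\le e_0$ in $\{0,\ldots,\nu-1\}$ is $\binom{e_0+\nu}{\nu}\le2^{e_0+\nu}\le p^{f/4}$. Together with \eqref{PiBound} this leaves at most $p^{3f/4}$ values for $u(r')$, as desired.
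\end{Proof}

\section{Aspherical Schur $\sigma$-groups}
\label{ASG}

We can now combine the estimates of the last two sections.

\begin{Thm}\label{Main}
For any odd prime $p$ and any integers $n,m\ge0$, the Golod-Shafarevich tuples in $(F_n^-)^m$ that are not aspherical lie in a set of measure~$0$.
\end{Thm}

\begin{Proof}
For fixed data \eqref{Data}, Proposition \ref{XSmall} and the Borel-Cantelli lemma show that the tuples that lie in $X_{i,\nu}$ for infinitely many pairs $(i,\nu)$ are contained in a set of measure~$0$. As there are only countably many data, it suffices to show that every Golod-Shafarevich tuple $r$ that is not aspherical has this property for some data.

So put ourselves in the situation of Assumption \ref{GSAss} for such an~$r$. Let $W$ be the subgroup \eqref{WDef} and $(h_\alpha)_\alpha$ its depth sequence. By Proposition \ref{AsphCrit} the map $\partial_W$ is not injective. Thus there exists $c\in\BF_p[[F]]^m$ satisfying condition (b) of Definition \ref{XDef}, such that some entry $c_l$ has non-zero image in $\BF_p[[G/W]]$. For large $s$ its image in $\BF_p[G/W_s]$ is still non-zero, and $W_s\ne G$ by Proposition \ref{WSmall}. Choose $b$ and $\theta$ for such an $s$ as in Proposition \ref{Blocks}. Then Section \ref{LAS} applies, and $c_l$ is visible. Let $k$, $\kappa$ and $C$ be the numbers obtained there.

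The series $\sum_\alpha t^{h_\alpha}$ converges by Proposition \ref{WSmall}. By dominated convergence we can therefore choose $j\ge kb$ such that
$$3C\sum_\alpha t^{\max\{h_\alpha,j\}}\ \le\ \frac\kappa8.$$
Put $Z:=\tilde WP_j(F)$ and let $\bar c$ be the image of~$c$. This completes the data \eqref{Data}, and conditions (a) and (b) of Definition \ref{XDef} hold.

Multiply both sides of the inequality in (c) by $t^\nu$ and sum over all $\nu\ge2j$. For large $i\in\CI$ the left hand side gives at least $\kappa q_i^k/4$ by Proposition \ref{Lower}. By Proposition \ref{Upper} the right hand side gives at most
$$\frac{i+\|W\|}{1-t}+\frac t{(1-t)^2}+\frac\kappa8\,q_i^k.$$
Since $q_i\ge i$ and $k\ge2$, this is less than $\kappa q_i^k/4$ for large~$i$. For every large $i\in\CI$ the inequality in (c) must therefore hold for at least one~$\nu$. Then $r\in X_{i,\nu}$, and the proof is complete.
\end{Proof}

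\begin{Thm}\label{MainSchur}
Let $p$ be an odd prime. Outside a subset of $\Sch$ of measure~$0$, every weak Schur $\sigma$-group $G$ of Golod-Shafarevich type, and in particular every one that satisfies \eqref{KVRange}, has the following properties:
\begin{enumerate}
\item[(a)] It has cohomological dimension~$2$.
\item[(b)] It is torsion free.
\item[(c)] Every open subgroup $H<G$ satisfies $h^2(H)-h^1(H)=[G:H]-1$.
\end{enumerate}
\end{Thm}

\begin{Proof}
It suffices to treat each $\Sch_n$. By Theorem \ref{Main} and the regularity of the Haar measure, there is a countable union of compact subsets of $(F_n^-)^n$ which has measure $1$ and in which every Golod-Shafarevich tuple is aspherical. Its image under $\Theta_n$ is a Borel set, whose complement in $\Sch_n$ has measure $0$ by Proposition \ref{PRFacts} (a). If $[G]\in\Sch_n$ lies in this image and is of Golod-Shafarevich type, Proposition \ref{AsphCons} yields (b) and (c) and shows that the cohomological dimension is at most~$2$. It is equal to~$2$, because $h^2(G)=h^1(G)>0$. The range \eqref{KVRange} is covered by Proposition \ref{KVGS}.
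\end{Proof}

\begin{Cor}\label{Dichotomy}
Let $p>3$. Then almost every weak Schur $\sigma$-group $G$ that is not of Zassenhaus type $(3,5)$ or $(3,7)$ is either finite or of cohomological dimension~$2$. Up to a set of measure~$0$, the first case occurs precisely when $d_G\le1$ or the type is $(3,3)$.
\end{Cor}

\begin{Proof}
The only infinite group with $d_G\le1$ is $\BZ_p$, which arises from the trivial relation and has measure~$0$. The infinite groups of type $(3,3)$ form a set of measure $0$ by Pink \cite[Thm.\,8.5]{Pink}. All remaining groups satisfy \eqref{KVRange}.
\end{Proof}

\begin{Rem}\label{NotMild}\rm
The exceptional set is not empty: for $n\ge3$ the tuple $(x_1^p,\ldots,x_n^p)$ defines a weak Schur $\sigma$-group with torsion that satisfies \eqref{KVRange}. The tuples congruent to it modulo $D_{p+1}(F_n)$ form a set of positive measure. Their initial forms are the $p$-th powers of the variables, which define an algebra of infinite global dimension and so are not strongly free. Thus none of the resulting groups is mild with respect to the Zassenhaus filtration, although almost all of them have cohomological dimension~$2$.
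\end{Rem}

\begin{Rem}\label{Real}\rm
The heuristic for real quadratic fields in \cite{BBHReal} uses $n+1$ random odd relations in $\Phi(F_n)$. As $nt-1-(n+1)t^3>0$ for $t=\frac12$ and $n\ge4$, Theorem \ref{Main} shows that in that model almost every group with at least four generators has cohomological dimension~$2$.
\end{Rem}

\section{$p$-Tower groups}
\label{pTG}

Let $K$ be an imaginary quadratic field with maximal unramified pro-$p$-extension~$K_p$. By Koch-Venkov \cite{KV} the group $G_K=\Gal(K_p/K)$ defines a point of $\Sch$. Suppose that it is non-trivial. Its cohomology with coefficients in $\BF_p$ then agrees with the \'etale cohomology of $\Spec\CO_K$ in degrees $\le2$ (see \cite[Prop.\,7.8]{AP}), and the latter vanishes in higher degrees. Property (a) of Theorem \ref{MainSchur} therefore says that $\Spec\CO_K$ is a $K(\pi,1)$ for $p$ in the sense of Schmidt \cite{Schmidt}.

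For a finite extension $L$ of $K$ inside~$K_p$, the $p$-tower group $G_L$ is an open subgroup of~$G_K$. Shafarevich's bound for it reads
\begin{equation}\label{Shaf}
h^2(G_L)-h^1(G_L)\ \le\ \rank\CO_L^\times\ =\ [L:K]-1.
\end{equation}
Hajir, Maire and Ramakrishna \cite{HMR} give evidence for the expectation that such bounds are almost always sharp. Property (c) says that \eqref{Shaf} is an equality in every layer of the tower.

\medskip
To pass from $\mu_\infty$ to densities of fields, ordered by the absolute value of the discriminant, we need only a weak form of the heuristic. Boston and Wood \cite[Conj.\,1.6]{BW} conjecture that the averages below tend to $1$ whenever $H$ is generated by odd elements; for all other $H$ they are zero.

\begin{Ass}\label{Moments}
There is a constant $A$ such that for every finite $\sigma$-$p$-group~$H$, the average number of surjective $\sigma$-homomorphisms $G_K\onto H$ over all imaginary quadratic fields $K$ of absolute discriminant $\le X$ has limit superior $\le A$ for $X\to\infty$.
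\end{Ass}

\begin{Prop}\label{Density}
Under Assumption \ref{Moments}, for any closed subset $\CC\subset\Sch$ of measure~$0$ the fields $K$ with $[G_K]\in\CC$ have density~$0$.
\end{Prop}

\begin{Proof}
Taking $H=H^-$ of order $p$ shows that the fields with $d_{G_K}\ge n$ have upper density $\le A/(p^n-1)$. We may thus suppose that $d_G$ is bounded on~$\CC$. For each $i\ge2$ only finitely many of the sets $U_{i,G}$ then meet~$\CC$, and they are pairwise disjoint. Their union $\CC_i$ decreases to $\CC$ as $i\to\infty$, so $\mu_\infty(\CC_i)\to0$. If $[G_K]\in U_{i,G}$, there are at least $|\Aut_\sigma(G/D_i(G))|$ surjective $\sigma$-homomorphisms $G_K\onto G/D_i(G)$. By Proposition \ref{PRFacts} (b) the fields with $[G_K]\in\CC_i$ therefore have upper density $\le A\cdot\mu_\infty(\CC_i)/C_\infty$.
\end{Proof}

\begin{Thm}\label{Towers}
Under Assumption \ref{Moments}, for every integer $B\ge1$ the following holds for all imaginary quadratic fields $K$ outside a set of density~$0$. If $d_{G_K}\ge3$, then
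\begin{enumerate}
\item[(a)] every element of order $p$ of $G_K$ lies in $D_B(G_K)$, and
\item[(b)] the bound \eqref{Shaf} is an equality for all $K\subset L\subset K_p$ with $[L:K]\le B$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Both statements are properties of the point $[G_K]\in\Sch$, and by Theorem \ref{MainSchur} they hold almost everywhere on the closed set $\bigcup_{n\ge3}\Sch_n$. By Proposition \ref{Density} it suffices to show that they are open conditions.

By compactness, (a) fails for $G$ if and only if every quotient $G/D_i(G)$ with $i\ge B$ has an element of order $p$ outside $D_B(G)/D_i(G)$. This is a closed condition.

For (b) write $G=F_n/N$ with $N=N_r$ and $n=d_G$. Let $\tilde H$ be the inverse image of an open subgroup $H<G$. By the five term exact sequence and Schreier's formula we have
$$h^2(H)-h^1(H)\ =\ \dim\bigl(N/\Phi(N)[\tilde H,N]\bigr)-1-(n-1)[G:H].$$
The dimension here is at most $n[G:H]$, and (b) says that it has this value whenever $[G:H]\le B$. Suppose so, and choose $i\ge2$ so large that $D:=D_i(F_n)$ lies in all subgroups of index $\le B$, and that $N\cap D\subset\Phi(N)[\tilde H,N]$ for the finitely many $H$ in question. Any element of $U_{i,G}$ has the form $[F_n/N']$ with $N'D=ND$ and with $N'$ normally generated by $n$ elements. Its subgroups of index $\le B$ come from the same groups~$\tilde H$, and $N'/\Phi(N')[\tilde H,N']$ surjects onto $ND/\Phi(N)[\tilde H,N]D\cong N/\Phi(N)[\tilde H,N]$. Thus (b) holds on all of $U_{i,G}$.
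\end{Proof}

The bound $B$ is needed in this argument because we do not know whether the closure of the exceptional set in Theorem \ref{MainSchur} has measure~$0$. We also leave open whether Corollary \ref{Dichotomy} extends to those groups of type $(3,5)$ or $(3,7)$ that are not of Golod-Shafarevich type.

\end{document}
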